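\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A direct proof of the reconstruction theorem\\ for the local Nahm transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Yang Li's theorem that an ASD connection over a domain in $\R^4$ can be recovered from the ADHM type operators on its space of $L^2$ Dirac fields. The kernel of the ADHM operator is found by solving one Dirichlet problem, and its metric and connection are identified by integration by parts. The argument needs no index theory, and applies to every bounded open set.
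\end{abstract}

\section{Introduction}

This paper concerns the \textbf{local Nahm transform} of Li \cite{Li}, which encodes an ASD connection over a bounded region $B\subset\R^4$ by four operators on a Hilbert space, and the problem of \textbf{reconstructing} the connection from these operators.

For finite energy instantons on $\R^4$, such a description is provided by the \textbf{ADHM construction}, which Corrigan and Goddard \cite{CG} derived directly from the coupled Dirac equation (\cf also \cite{DK}). Braam and van Baal \cite{BvB} proved the corresponding inversion theorem on the 4-torus, and Li adapted their method to domains. A different local, infinite dimensional version of the ADHM construction is discussed by Ward \cite{Ward}. We prove

\begin{thm}\label{main}
(\textbf{Local Nahm transform}, \cf Proposition \ref{asd} and Theorem \ref{reconstruction})
Let $B\subset\R^4$ be a bounded open set, and let $A$ be a smooth unitary ASD connection on a Hermitian vector bundle $E\to B$. Then the local Nahm transform $(\hat E,\hat A)$ is a Hilbert bundle with an ASD connection over the dual space $\hat\R^4$. Its inverse transform is canonically isomorphic to $(E,A)$ over $B$, as a Hermitian bundle with connection, and vanishes outside $\bar B$.
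\end{thm}

This contains Theorem 1.1 of \cite{Li}, where $\bar B$ is assumed diffeomorphic to the closed 4-ball and $A$ is assumed smooth up to the boundary. The results of \cite{Li} on singularity formation are not our subject.

In ADHM terms, let $H^2_D$ be the \textbf{Bergman space} of $L^2$ solutions to the Dirac equation on $E\otimes S_-$, and let $\hat x_\mu$ be the compression to $H^2_D$ of multiplication by $x_\mu$. The task is to identify $E_y$ with the kernel of
\[
\sum_\mu(\hat x_\mu-y_\mu)\hat c_\mu:\ H^2_D\otimes S_-\to H^2_D\otimes S_+ .
\]
The proof in \cite{Li}, the only earlier one we know, has four parts. A calculation from \cite{BvB} maps $E_y$ into the kernel. A coercive estimate shows that the operator is surjective and that the kernels form a bundle. A formula for correlators, together with the short distance expansion of the Green's function, identifies the metric and the connection. Finally an index theorem for Toeplitz operators, which uses the topology of $B$, counts the dimension of the kernel.

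We replace all four parts by a direct solution of the kernel equation. An element $\Phi$ of the kernel is determined by a \textbf{potential} $u$, which is a section of $E$, and the Dirac equation for $\Phi$ says that $u/|x-y|^2$ is harmonic away from $y$. The isomorphism with $E_y$ is $\Phi\mapsto 4\pi u(y)$. It is onto because the Dirichlet problem is solvable, it is isometric by Green's formula, and it preserves the connection because $\nabla u(y)=0$. The only analytic inputs are the Kato and Sobolev inequalities, the Riesz representation theorem and interior elliptic regularity.

\begin{rmk}
The definitions and the comparison map are Li's, and the idea of applying the Green's operator to Dirac fields goes back to \cite{CG,BvB}. Chapter \ref{transform} is the standard curvature calculation. For the trivial flat line bundle, the two identities of Lemma \ref{key} occur in essence in \cite{Li}: the first in Section 6.1, to fix the constant in the index formula, and the second in the example of Section 3.4. These computations are our starting point. What is new is to carry them out for an arbitrary ASD connection and to deduce the whole theorem from them, through Propositions \ref{existence} and \ref{reproducing}. No result of \cite{Li} is assumed.
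\end{rmk}

\section{The local Nahm transform}\label{transform}

We fix conventions, recall the transform, and check that it is ASD.

\subsection{Dirac operators and the Green's operator}

Realise the quaternions as complex $2\times2$ matrices, so that the conjugate $\bar a$ of a quaternion is both its Hermitian adjoint and its adjugate. Put $(e_1,e_2,e_3,e_4)=(\mathbf i,\mathbf j,\mathbf k,1)$. This is a complex basis of $M_2(\C)$, and
\begin{equation}\label{algebra}
\bar e_\mu e_\nu+\bar e_\nu e_\mu=2\delta_{\mu\nu},\qquad
\tr(e_\mu\bar e_\nu)=2\delta_{\mu\nu},\qquad
\sum_\mu\bar e_\mu Me_\mu=2\tr M
\end{equation}
for $M\in M_2(\C)$; the last identity is checked on the basis. For $\mu\ne\nu$, the products $\bar e_\mu e_\nu$ are the components of a self-dual 2-form, and the products $e_\mu\bar e_\nu$ are those of an anti-self-dual 2-form.

Take $S_\pm=\C^2$, with Clifford multiplication $e_\mu$ on $S_+$ and $-\bar e_\mu$ on $S_-$. The \textbf{coupled Dirac operators} and the Laplacian are
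\[
D^+=\sum_\mu e_\mu\nabla_\mu,\qquad D^-=-\sum_\mu\bar e_\mu\nabla_\mu,\qquad \Delta=-\sum_\mu\nabla_\mu\nabla_\mu .
\]
Self-dual forms are orthogonal to anti-self-dual forms, so the ASD condition gives the Weitzenb\"ock formula
\begin{equation}\label{weitzenbock}
D^-D^+=\Delta-\sum_{\mu<\nu}\bar e_\mu e_\nu F_{\mu\nu}=\Delta .
\end{equation}

Let $W$ be the completion of $C_c^\infty(B,E)$ in the norm $\norm{\nabla\tau}_{L^2}$. We use the same letter for spinor or matrix valued sections. Under the hypotheses of \cite{Li}, this is the usual Sobolev space with zero boundary condition. Kato's inequality $|d|\tau||\le|\nabla\tau|$ and the Sobolev inequality on $\R^4$ give $\norm{\tau}_{L^4}\le C\norm{\nabla\tau}_{L^2}$. Hence $W\subset L^4\subset L^2$ and $L^{4/3}\subset W^*$, and $W$ is preserved under multiplication by bounded smooth functions with bounded gradient. By the Riesz representation theorem, $\Delta:W\to W^*$ has an inverse $G$, the \textbf{Green's operator}. It is symmetric and commutes with constant matrices.

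The Bergman space is
\[
H^2_D=\{s\in L^2(B,E\otimes S_-):D^-s=0\}=(D^+W)^\perp ,
\]
and by (\ref{weitzenbock}) the orthogonal projection onto it is
\begin{equation}\label{projection}
P=1-D^+GD^- .
\end{equation}
By interior elliptic regularity, $s$ and $Gs$ are smooth for $s\in H^2_D$, and on compact subsets of $B$ each of their $C^k$ norms is bounded by a multiple of $\norm{s}_{L^2}$.

\subsection{The transform and the ADHM equation}

For $z\in\hat\R^4$, twist $A$ to $A_z=A+2\pi i\sum z_\mu dx_\mu$. The $L^2$ kernel of $D^-_{A_z}$ is $\hat E_z=e^{-2\pi iz\cdot x}H^2_D$. Since $B$ is bounded, these spaces form a smooth subbundle of the trivial bundle with fibre $L^2(B,E\otimes S_-)$.

\begin{defn}
The \textbf{local Nahm transform} $(\hat E,\hat A)$ is this subbundle, with the connection obtained by orthogonally projecting the trivial connection.
\end{defn}

Trivialise $\hat E$ by the sections $e^{-2\pi iz\cdot x}s$ with $s\in H^2_D$, which are called \textbf{invariant}. Differentiating them in $z$ and projecting, we find
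\[
\hat A=-2\pi i\sum_\mu\hat x_\mu\,dz_\mu,\qquad \hat x_\mu s=P(x_\mu s).
\]

\begin{prop}\label{asd}
The connection $\hat A$ is ASD.
\end{prop}

\begin{proof}
For $s\in H^2_D$ we have $D^-(x_\nu s)=-\bar e_\nu s$, so by (\ref{projection}),
\begin{equation}\label{xhat}
\hat x_\nu s=x_\nu s+D^+(\bar e_\nu Gs).
\end{equation}
For $\tau\in W$ we have $x_\mu D^+\tau=D^+(x_\mu\tau)-e_\mu\tau$, and $P$ kills the first term. Therefore
\begin{equation}\label{product}
\hat x_\mu\hat x_\nu s=P(x_\mu x_\nu s-e_\mu\bar e_\nu Gs).
\end{equation}
For $\mu\ne\nu$ the curvature is thus $\hat F_{\mu\nu}=-4\pi^2[\hat x_\mu,\hat x_\nu]=8\pi^2Pe_\mu\bar e_\nu G$, which is anti-self-dual.
\end{proof}

\section{The inverse construction}\label{inverse}

We write the inverse transform in matrix notation, reduce its defining equation to the Laplace equation, and then solve it.

\subsection{Inverse Nahm transform}

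For $y\in\R^4$, twist $\hat A$ to $\hat A_y=\hat A+2\pi i\sum y_\mu dz_\mu$. On invariant sections, the associated Dirac operator is
\begin{equation}\label{dualdirac}
-2\pi i\sum_\mu(\hat x_\mu-y_\mu)\hat c_\mu:\ H^2_D\otimes S_-\to H^2_D\otimes S_+,
\end{equation}
where $\hat c_\mu=-\bar e_\mu$ acts on the second factor.

\begin{defn}
The fibre $\hat{\hat E}_y$ of the \textbf{inverse Nahm transform} is the kernel of (\ref{dualdirac}). Where these kernels form a smooth subbundle of the trivial bundle $H^2_D\otimes S_-$, they carry the induced metric and the projected connection $\hat{\hat A}$.
\end{defn}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The map $s\otimes\eta\mapsto s\,\eta^tJ$ identifies each of $H^2_D\otimes S_\pm$ isometrically with
\[
\HH=\{\Phi\in L^2(B,E\otimes M_2(\C)):D^-\Phi=0\}.
\]
Here matrices have the Hilbert--Schmidt norm, and $D^\pm$, $G$, $P$ act on each column. Since $\bar e_\mu^{\,t}J=Je_\mu$, the operator $\hat c_\mu$ becomes right multiplication by $-e_\mu$. Write
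\[
q=\sum_\mu(x_\mu-y_\mu)e_\mu,\qquad r=|x-y|,\qquad q^{-1}=r^{-2}\bar q .
\]
Then (\ref{dualdirac}) equals $2\pi iT_y$, where
\[
T_y:\HH\to\HH,\qquad T_y\Phi=P(\Phi q).
\]

A section $u$ of $E$ will also be viewed as the scalar matrix $u\otimes1$. Thus $D^+u=\sum\nabla_\mu u\otimes e_\mu$ vanishes exactly where $\nabla u$ does, and $\langle u\otimes1,\Phi\rangle=\langle u,\tr\Phi\rangle$.

\subsection{Reduction to the Laplace equation}

Define the \textbf{potential} of $\Phi\in\HH$ to be
\[
u_\Phi=G(\tr\Phi)\in W\cap C^\infty(B,E).
\]
For any smooth matrix valued section $\Phi$, the Leibniz rule and (\ref{algebra}) give
\begin{equation}\label{leibniz}
D^-(\Phi q)=(D^-\Phi)q-2\tr\Phi .
\end{equation}
For $\Phi\in\HH$, formula (\ref{projection}) now reads $T_y\Phi=\Phi q+2D^+u_\Phi$. Hence
\begin{equation}\label{kernel}
\Phi\in\hat{\hat E}_y\quad\Longleftrightarrow\quad \Phi q=-2D^+u_\Phi .
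\end{equation}

\begin{lem}\label{key}
Let $u$ be a smooth section of $E$ over $B\setminus\{y\}$, and put $\Phi=-2(D^+u)q^{-1}$. Then on $B\setminus\{y\}$,
\begin{align}
(D^-\Phi)q&=-2r^2\Delta(r^{-2}u),\label{key1}\\
\Phi&=4r^{-2}u-2D^+(uq^{-1}).\label{key2}
\end{align}
\end{lem}

\begin{proof}
Let $\nabla_r$ be the radial derivative centred at $y$. By (\ref{algebra}), $\tr\Phi=-4r^{-1}\nabla_ru$. So (\ref{leibniz}) and (\ref{weitzenbock}) give
\[
(D^-\Phi)q=D^-(\Phi q)+2\tr\Phi=-2(\Delta u+4r^{-1}\nabla_ru).
\]
Since $r^{-2}$ is harmonic away from $y$, we also have
\begin{equation}\label{radial}
\Delta(r^{-2}u)=r^{-2}(\Delta u+4r^{-1}\nabla_ru),
\end{equation}
and (\ref{key1}) follows. Identity (\ref{key2}) is the Leibniz rule together with
\[
\sum_\mu e_\mu\partial_\mu(q^{-1})=4r^{-2}-2r^{-4}q\bar q=2r^{-2}.\qedhere
\]
\end{proof}

\subsection{Construction of Dirac fields}

\begin{prop}\label{existence}
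For $y\in B$ and $\xi\in E_y$, there is $\Phi\in\hat{\hat E}_y$ with $u_\Phi(y)=\xi$.
\end{prop}

\begin{proof}
Choose $v\in C_c^\infty(B,E)$ with $v(y)=\xi$ and $\nabla v(y)=0$, so that $|\nabla v|=O(r)$. Define $f=\Delta(r^{-2}v)$ pointwise on $B\setminus\{y\}$. By (\ref{radial}), $f=O(r^{-2})$, so $f\in L^{4/3}\subset W^*$. Put
\[
w=Gf,\qquad u=v-r^2w\in W,\qquad \Phi=-2(D^+u)q^{-1}.
\]
Away from $y$, the section $u$ is smooth and $\Delta(r^{-2}u)=f-f=0$. So $D^-\Phi=0$ there, by (\ref{key1}). Moreover $\Phi\in L^2$, because
\[
r^{-1}|\nabla u|\le r^{-1}|\nabla v|+2|w|+r|\nabla w| .
\]
A cutoff function at scale $\epsilon$ around $y$ has gradient of $L^2$ norm $O(\epsilon)$, so test sections supported away from $y$ are dense in $W$. Hence $\Phi\perp D^+W$, that is, $\Phi\in\HH$.

Now $T_y\Phi=-2PD^+u=0$. By (\ref{kernel}), $\nabla u=\nabla u_\Phi$, so $u=u_\Phi$ in $W$. Finally $v-u_\Phi$ is smooth and $r^{-2}(v-u_\Phi)=w\in L^2$. As $r^{-2}$ is not square integrable near $y$, this forces $u_\Phi(y)=v(y)=\xi$.
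\end{proof}

\subsection{The canonical map}

For $y\in B$, define
\[
\beta_y:\HH\to E_y,\qquad\beta_y\Phi=4\pi u_\Phi(y).
\]
The interior estimates show that $\beta_y$ is bounded and depends smoothly on $y$ in the operator norm. Its adjoint $\alpha_y=\beta_y^*:E_y\to\HH$ is the \textbf{canonical comparison map} of \cite[Section 3.3]{Li}. For $y\notin\bar B$ we set $\beta_y=0$.

\begin{prop}\label{reproducing}
(\textbf{Reproducing formula}) Let $y\notin\partial B$ and $\Phi\in\hat{\hat E}_y$. Then for every $\Psi\in\HH$,
\[
\langle\Phi,\Psi\rangle_{L^2}=\langle\beta_y\Phi,\beta_y\Psi\rangle .
\]
\end{prop}

\begin{proof}
Suppose first that $y\in B$, and write $u=u_\Phi$, $g=r^{-2}u$. By (\ref{kernel}), Lemma \ref{key} applies to $u$ and $\Phi$, so $\Delta g=0$ away from $y$. Now $u$ is smooth, $r^{-2}$ has locally integrable gradient, and $\Delta r^{-2}=4\pi^2\delta_y$. The Leibniz rule therefore gives
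\begin{equation}\label{delta}
\Delta g=4\pi^2u(y)\delta_y
\end{equation}
as distributions on $B$. We integrate by parts twice:
\begin{align}
\int_B\langle D^+(uq^{-1}),\Psi\rangle&=0,\label{parts1}\\
\int_B\langle g,f\rangle&=4\pi^2\langle u(y),(Gf)(y)\rangle\qquad(f\in L^2\cap C^\infty(B,E)).\label{parts2}
\end{align}

To justify these, take $\chi\in C_c^\infty(B)$ equal to $1$ near $y$. The section $(1-\chi)uq^{-1}$ lies in $W$, and $\Psi\perp D^+W$. The section $\chi uq^{-1}$ has compact support and integrable weak derivatives, and $\Psi$ is smooth with $D^-\Psi=0$. This proves (\ref{parts1}). Likewise $(1-\chi)g\in W$, and $h=\Delta((1-\chi)g)$ is smooth with compact support. So $(1-\chi)g=Gh$, and $(1-\chi)g$ contributes $\int\langle h,Gf\rangle$ to the left side of (\ref{parts2}). By (\ref{delta}) and $f=\Delta Gf$, the compactly supported part $\chi g$ contributes $4\pi^2\langle u(y),(Gf)(y)\rangle-\int\langle h,Gf\rangle$. This proves (\ref{parts2}).

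Pairing (\ref{key2}) with $\Psi$, and taking $f=\tr\Psi$, we obtain
\[
\langle\Phi,\Psi\rangle_{L^2}=4\int_B\langle g,\tr\Psi\rangle=16\pi^2\langle u_\Phi(y),u_\Psi(y)\rangle .
\]
For $y\notin\bar B$ the same argument applies with $\chi=0$ and no delta term, and gives $\langle\Phi,\Psi\rangle_{L^2}=0$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{thm}\label{reconstruction}
(\textbf{Reconstruction}) Over $B$, the spaces $\hat{\hat E}_y$ form a smooth subbundle of the trivial bundle $\HH$, and $\alpha$ is a unitary isomorphism $(E,A)\to(\hat{\hat E},\hat{\hat A})$. For $y\notin\bar B$ we have $\hat{\hat E}_y=0$.
\end{thm}

\begin{proof}
For $y\notin\bar B$, take $\Psi=\Phi$ in Proposition \ref{reproducing}.

For $y\in B$, that Proposition says that $\alpha_y\beta_y\Phi=\Phi$ for $\Phi\in\hat{\hat E}_y$. By Proposition \ref{existence}, every element of $E_y$ is $\beta_y\Phi$ for such a $\Phi$. So $\alpha_y$ has image $\hat{\hat E}_y$, and $\alpha_y^*\alpha_y=\beta_y\alpha_y=1$. Thus $\alpha$ is a smooth isometric embedding of $E$ onto $\hat{\hat E}$, and the orthogonal projection onto $\hat{\hat E}_y$ is $\alpha_y\beta_y$.

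Let $y\mapsto\Phi_y$ be a smooth local section of $\hat{\hat E}$. Differentiating $\beta_y\Phi_y=4\pi u_{\Phi_y}(y)$ in both occurrences of $y$, we get
\[
\nabla_\mu(\beta_y\Phi_y)=4\pi(\nabla_\mu u_{\Phi_y})(y)+\beta_y\frac{\partial\Phi_y}{\partial y_\mu}.
\]
The first term vanishes by (\ref{kernel}), because $q=0$ at $x=y$. Applying $\alpha_y$ gives
\[
\alpha_y\nabla_\mu(\beta_y\Phi_y)=\alpha_y\beta_y\frac{\partial\Phi_y}{\partial y_\mu},
\]
and the right side is by definition the covariant derivative of $\Phi_y$ for $\hat{\hat A}$.
\end{proof}

Together with Proposition \ref{asd}, this completes the proof of Theorem \ref{main}.

\begin{eg}
Take the trivial flat line bundle over the ball $|x|<R$, and $y=0$. The constant matrix $\Phi=1$ has potential $u_\Phi=\frac14(R^2-|x|^2)$, so $-2D^+u_\Phi=q$ and $\Phi$ spans $\hat{\hat E}_0$. Both $\norm{\Phi}_{L^2}$ and $\beta_0\Phi$ equal $\pi R^2$.
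\end{eg}

\begin{rmk}
For $\Phi=\alpha_y\xi$, formula (\ref{parts2}) says that $r^{-2}u_\Phi=\pi G(\cdot,y)\xi$, where $G(x,y)$ is the kernel of $G$. Evaluating at $x\ne y$ gives
\[
G(x,y)=\frac{\alpha_x^*\alpha_y}{4\pi^2|x-y|^2}.
\]
This is the local version of the formula for the Green's function in \cite{CFGT}. In \cite{Li} it is a step towards reconstruction, while here it is a consequence.
\end{rmk}

\section{Nonsingularity and the index}

The proof above did not need $T_y$ to be surjective or Fredholm. These properties are also established in \cite{Li}, and are used there to study singularity formation. For completeness we derive them in the present generality.

\begin{prop}
For $y\notin\partial B$, the operator $L=\sum_\mu(\hat x_\mu-y_\mu)^2$ is invertible on $H^2_D$.
\end{prop}

\begin{proof}
Translate so that $y=0$. Choose $\chi\in C_c^\infty(B)$ with $r^2+\chi\ge c>0$ on $B$. By (\ref{product}),
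\[
L=P(r^2+\chi)-P(\chi+4G).
\]
The first operator is invertible on $H^2_D$. The operator $P\chi$ is compact by the interior estimates. So is $G$, since bounded subsets of $W$ are precompact in $L^2_{\rm loc}$ and bounded in $L^4$, hence precompact in $L^2$. By the Fredholm alternative, it suffices to show that $L$ is injective.

If $Ls=0$, then $\hat x_\mu s=0$ for all $\mu$. Put $w=Gs$. By (\ref{algebra}) we have $\sum_\mu\bar e_\mu e_\nu\bar e_\mu=-2\bar e_\nu$, so (\ref{xhat}) gives
\[
0=\sum_\mu\bar e_\mu\hat x_\mu s=\bar q\,\Delta w-2\sum_\nu\bar e_\nu\nabla_\nu w=\Delta(\bar qw).
\]
Since $\bar qw\in W$, it vanishes. Hence $w=0$ and $s=\Delta w=0$.
\end{proof}

\begin{cor}
For $y\notin\partial B$ the operator $T_y$ is surjective and Fredholm. Its index is $\operatorname{rank}E$ for $y\in B$, and zero for $y\notin\bar B$.
\end{cor}

\begin{proof}
The commutators $[\hat x_\mu,\hat x_\nu]$ are anti-self-dual and the products $\bar e_\nu e_\mu$, $\mu\neq\nu$, are self-dual. Hence
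\[
T_yT_y^*\Psi=\sum_{\mu,\nu}(\hat x_\mu-y_\mu)(\hat x_\nu-y_\nu)\Psi\,\bar e_\nu e_\mu=L\Psi ,
\]
so $T_y$ is onto. Its kernel is given by Theorem \ref{reconstruction}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BvB} P. J. Braam and P. van Baal, \emph{Nahm's transformation for instantons}, Commun. Math. Phys. 122 (1989), 267--280.

\bibitem{CFGT} E. Corrigan, D. B. Fairlie, P. Goddard and S. Templeton, \emph{A Green function for the general self-dual gauge field}, Nucl. Phys. B 140 (1978), 31--44.

\bibitem{CG} E. Corrigan and P. Goddard, \emph{Construction of instanton and monopole solutions and reciprocity}, Ann. Physics 154 (1984), 253--279.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{Li} Y. Li, \emph{Local Nahm transform and singularity formation of ASD connections}, arXiv:1712.00765.

\bibitem{Ward} R. S. Ward, \emph{Infinite-parameter ADHM transform}, arXiv:2006.01459.

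\end{thebibliography}
\end{document}
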